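\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{{\rm OPT}}
\newcommand{\val}{{\rm val}}
\newcommand{\poly}{{\rm poly}}
\newcommand{\Inf}{{\rm Inf}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textsf{#1}}~}

\title{Nearly Tight Approximability of Maximally Satisfying Lower Quotas\\
in the Hospitals/Residents Problem with Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When preference lists contain ties, different stable matchings can staff hospitals very differently. Goko, Makino, Miyazaki, and Yokoi asked for a stable matching that fills lower quotas as far as possible. For $n$ residents, they gave a strategy-proof algorithm with approximation factor about $n/3$ and proved that factor $n^{1/4-\epsilon}$ is NP-hard.

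We achieve factor $\epsilon n/\log n$ in polynomial time for every $\epsilon>0$, and more generally any factor $\alpha$ in time $2^{O(n/\alpha)}$ times a polynomial. This is nearly optimal: factor $n^{1-\epsilon}$ is NP-hard, and factor $n/(\log n)^{1+\epsilon}$ is impossible under a weak form of the Exponential Time Hypothesis. Strategy-proofness has to be given up, since it forces a factor of at least $(n+5)/9$. For the uniform and marriage models, we show under the Unique Games Conjecture that the factors of Goko et al.\ are exactly optimal. The same reduction gives the optimal hardness $\frac32-\epsilon$ for the maximum stable matching problem with ties and incomplete lists, which was known only under stronger conjectures.
\end{abstract}

\section{Introduction}

In the Hospitals/Residents model of Gale and Shapley \cite{GS}, residents and hospitals rank each other, every hospital has an upper quota, and one seeks a matching that no resident--hospital pair wants to abandon. Unpopular hospitals may end up understaffed. With strict preferences nothing can be done about this, because a hospital receives equally many residents in all stable matchings \cite{GSo}. Ties leave room for optimization.

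Goko, Makino, Miyazaki, and Yokoi \cite{GMMY} formalized this as \emph{HRT-MSLQ}. Every hospital $h$ has a lower quota $\ell(h)$ in addition to its upper quota $u(h)$, and the task is to find a stable matching $M$ maximizing
\[
s(M)=\sum_{h}\min\Bigl\{1,\frac{|M(h)|}{\ell(h)}\Bigr\}.
\]
Their algorithm {\sc Double Proposal} is strategy-proof for residents. On general instances with $n$ residents, its approximation factor is a function $\phi(n)\sim n/3$. They also analyzed the \emph{uniform model}, where all hospitals have the same quotas $[\ell,u]$, and the \emph{marriage model}, where all upper quotas are $1$. In each of these three models their upper and lower bounds differ. They posed closing the gaps as an open problem, both with and without strategy-proofness.

\head{Our Contributions.}
Table~\ref{tab} compares our results with theirs.

First, we improve the approximation factor in the general model from linear to $\epsilon n/\log n$, for any constant $\epsilon>0$. Our algorithm {\sc Inflate and Sample} is deterministic and allows incomplete lists. For any $\alpha\in[1,n]$, it attains factor $\alpha$ with running time exponential only in $n/\alpha$ (Theorem~\ref{thm:main}).

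Second, we show that little further improvement is possible (Theorem~\ref{thm:general}). Factor $n^{1-\epsilon}$ is NP-hard. Under the \emph{weak ETH}, which states that for no $\epsilon>0$ can 3SAT with $m$ clauses be decided in time $O(2^{m^{1-\epsilon}})$, the threshold for polynomial time is $n/(\log n)^{1+o(1)}$.

Third, every strategy-proof algorithm has factor at least $(n+5)/9$, whatever its running time (Theorem~\ref{thm:sp}). So {\sc Double Proposal} is within a factor $3$ of the best strategy-proof algorithm, and requiring strategy-proofness changes the order of the attainable factor.

Finally, we close the gaps in the uniform and marriage models under the Unique Games Conjecture (UGC): no polynomial-time algorithm beats {\sc Double Proposal} there (Theorem~\ref{thm:ugc}). We get matching hardness for incomplete lists as well. This includes factor $\frac32-\epsilon$ for MAX-SMTI, the problem of finding a largest stable one-to-one matching with ties and incomplete lists.

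\begin{table}[ht]
\centering\renewcommand\arraystretch{1.5}
\begin{tabular}{|l|c|c|c|}\hline
 & General & Uniform & Marriage\\\hline\hline
Approx.\ factor \cite{GMMY} & $\phi(n)\sim n/3$ & $\frac{\theta^2+\theta-1}{2\theta-1}$ & $\frac32$\\\hline
Approx.\ factor (new) & $\epsilon n/\log n$ & --- & ---\\\hline\hline
Inapproximability \cite{GMMY} & $n^{1/4-\epsilon}$ $^*$ & $\frac{3\theta+3}{2\theta+4}-\epsilon$ $^\dagger$ & $\frac98-\epsilon$ $^\dagger$\\\hline
Inapproximability (new) & $n^{1-\epsilon}$ $^*$,\quad $n/(\log n)^{1+\epsilon}$ $^\ddagger$ & $\frac{\theta^2+\theta-1}{2\theta-1}-\epsilon$ $^\dagger$ & $\frac32-\epsilon$ $^\dagger$\\\hline
\end{tabular}
\caption{Polynomial-time approximability of HRT-MSLQ, where $\theta=u/\ell$. The assumptions are $*$: P $\neq$ NP; $\dagger$: UGC and P $\neq$ NP; $\ddagger$: weak ETH.}\label{tab}
\end{table}

\head{Techniques.}
The algorithm raises every quota to at least $\tau\approx\alpha/2$. This costs a factor $\tau$, but afterwards at most $n/\tau$ hospitals can be full, and one resident changes the objective by at most $1/\tau$. We then guess the behavior of a sample of $O(n/\tau)$ residents, in the spirit of exhaustive sampling \cite{AKK}. The guess reveals approximately whom each full hospital may turn away. A weighted matching computation gives an almost stable assignment, which we repair with small loss.

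To limit the number of guesses, we encode them as stable matchings of small auxiliary instances and use the exponential bound on the number of stable matchings \cite{KOW,PP}. This idea is due to Miyazaki and Tamaki \cite{MT}, following Kavitha \cite{Kav}. When the sample contains all residents, our enumeration is essentially theirs with the two sides exchanged.

The reduction from Unique Games uses long codes and influence decoding \cite{KKMO,DMR}, with tests that inspect several neighbors at once, as in \cite{BK,Sve}. The difficulty is that an acceptable pair meant to enforce a constraint can also be used in the matching. Residents can then drift from one part of a poorly expanding instance to another. We build acceptable pairs from random walks of many widely separated lengths, and let both sides prefer shorter walks. Some length is then hardly used by the matching, and at that length the drift caused by shorter walks is negligible. No expansion assumption is needed.

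\head{Related Work.}
Makino, Miyazaki, and Yokoi \cite{MMY} extended HRT-MSLQ to incomplete lists. Their algorithm {\sc Triple Proposal} has factors $\phi(n)$, $\frac\theta2+1$, and $\frac32$ in the three models. We improve the first factor and show that the other two are optimal under UGC. To our knowledge, $\phi(n)$ was the best factor known for the general model.

MAX-SMTI is approximable within $\frac32$ \cite{McD}, and Miyazaki and Tamaki \cite{MT} solve it exactly in single-exponential time. Under UGC, hardness $\frac43-\epsilon$ was known \cite{Yan}. Dudycz, Manurangsi, and Marcinkowski \cite{DMM} obtained $\frac32-\epsilon$ from the strong UGC or the Small Set Expansion Hypothesis, through minimum maximal matching in bipartite graphs. Combined with the reduction in \cite{GMMY}, their work also gives $\frac32-\epsilon$ for the marriage model under those stronger conjectures.

A proof of UGC \cite{Khot} has recently been announced \cite{OAI}. We keep it as an explicit hypothesis; given that proof, the entries marked $\dagger$ need only P $\neq$ NP. Refutations of the Exponential Time Hypothesis (ETH) have also been announced, which is why we do not assume ETH. See \cite{SH} for weaker hypotheses of the kind we use.

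\head{Paper Organization.}
Section~\ref{sec:def} gives definitions and an extension lemma used throughout. Section~\ref{sec:alg} presents the algorithm, Section~\ref{sec:sp} treats strategy-proofness, and Section~\ref{sec:apx} proves the approximation factor. Section~\ref{sec:hard} contains the hardness results.

\section{Problem Definition}\label{sec:def}

An instance $I$ has a set $R$ of $n$ residents and a set $H$ of hospitals. Hospital $h$ has integer quotas $[\ell(h),u(h)]$ with $0\le \ell(h)\le u(h)$ and $1\le u(h)\le n$. Every agent $a$ has a weak order $\succeq_a$, with strict part $\succ_a$, on its acceptable partners. Acceptability is mutual, and being unmatched (written $\varnothing$) is worse than having any acceptable partner. In a displayed list, parentheses enclose a tie, and ``$\cdots$'' stands for all remaining agents in any strict order. Our algorithm allows incomplete lists. Unless we say otherwise, our lower bounds use complete lists and satisfy $n<\sum_h u(h)$, as assumed in \cite{GMMY}.

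A \emph{matching} $M$ gives each resident $r$ an acceptable hospital $M(r)$ or $\varnothing$, so that the set $M(h)$ of residents assigned to $h$ has size at most $u(h)$. Hospital $h$ is \emph{full} if $|M(h)|=u(h)$ and \emph{undersubscribed} otherwise. An acceptable pair $(r,h)$ \emph{blocks} $M$ if $h\succ_r M(r)$ and, in addition, $h$ is undersubscribed or $r\succ_h r'$ for some $r'\in M(h)$. A matching without blocking pairs is \emph{stable}.

Put $s_h(x)=\min\{1,x/\ell(h)\}$, with $s_h\equiv1$ if $\ell(h)=0$. The \emph{score} of $M$ is $s(M)=\sum_h s_h(|M(h)|)$, and $\opt(I)$ is the largest score of a stable matching. An algorithm has \emph{approximation factor} $\alpha$ if it always returns a stable matching of score at least $\opt(I)/\alpha$. We write $x_+=\max\{x,0\}$ and $[k]=\{1,\dots,k\}$.

The following lemma is a quantitative version of the classical comparative statics of stable matchings \cite{GSo}. The auxiliary quotas $u'$ may be zero.

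\begin{lemma}\label{lem:ext}
Let $A$ be a stable matching of the instance obtained from $I$ by keeping only a set $R'\subseteq R$ of residents and replacing the upper quotas $u$ by $u'$. From $A$ one can compute in polynomial time a stable matching $M$ of $I$ such that
\[
\sum_{h:\,|M(h)|<u(h)}\bigl(|A(h)|-|M(h)|\bigr)_+\ \le\ \sum_{h\in H}\bigl(|M(h)|-u'(h)\bigr)_+ .
\]
In particular, if $u'=u$, then $|M(h)|\ge|A(h)|$ for every $h$.
\end{lemma}
\begin{proof}
Break every tie in favor of the partners in $A$. Then $A$ remains stable for $(R',u')$. Let $M$ be the output of the Gale--Shapley algorithm for $(R,u)$ with these strict lists; it is stable in $I$. Preferences below refer to the strict lists. Define
\[
H^+=\{M(r) : r\in R' \text{ prefers } M(r) \text{ to } A(r)\},\qquad
H^-=\{h : |M(h)|<\min\{u(h),|A(h)|\}\}.
\]
If $h\in H^+$, the stability of $A$ shows that $|A(h)|=u'(h)$ and that $M(h)$ contains a resident worse than all of $A(h)$. If $h\in H^-$, then $h$ is undersubscribed in $M$. In both cases, a resident $r\in A(h)$ who preferred $h$ to $M(r)$ would block $M$. So $M(r)=h$ or $M(r)\in H^+$. Therefore $M$ assigns at least as many residents to $H^+\cup H^-$ as $A$ does, and
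\[
\sum_{h\in H^-}\bigl(|A(h)|-|M(h)|\bigr)\le\sum_{h\in H^+\setminus H^-}\bigl(|M(h)|-|A(h)|\bigr)=\sum_{h\in H^+\setminus H^-}\bigl(|M(h)|-u'(h)\bigr).\qedhere
\]
\end{proof}

\section{Algorithm}\label{sec:alg}

Fix an integer $\tau\in[n]$. The \emph{inflated instance} $I^+$ has the same lists as $I$ and upper quotas $u^+(h)=\max\{u(h),\tau\}$. We evaluate its matchings by $f(A)=\sum_h f_h(|A(h)|)$, where
\[
f_h(x)=\min\Bigl\{1,\frac{x}{\max\{\ell(h),\tau\}}\Bigr\}\quad\text{if }\ell(h)\ge1,\qquad f_h\equiv1\quad\text{if }\ell(h)=0.
\]
Each $f_h$ is concave and nondecreasing, has slope at most $1/\tau$, and satisfies $f_h\le s_h$ and $f_h(u^+(h))=1$. A matching of $I^+$ has at most $n/\tau$ full hospitals.

We next describe the objects that the algorithm guesses. Break all ties by index, and call the results the \emph{refined lists}. They serve only to order agents; stability and the symbols $\succ,\succeq$ still refer to the original lists. A \emph{pointer map} $P$ on $S\subseteq R$ gives each $r\in S$ an acceptable hospital $P(r)$ or $\varnothing$. Resident $r$ \emph{passes} the hospitals that come before $P(r)$ in her refined list, and passes her whole list if $P(r)=\varnothing$.

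Let $N$ be a stable matching of $I^+$. Call a hospital $h$ in the list of $r$ \emph{available} to $r$ if $h$ is undersubscribed in $N$ or $r\succ_h r'$ for some $r'\in N(h)$. Let $P_N(r)$ be the first available hospital in the refined list of $r$, or $\varnothing$ if there is none.

\begin{lemma}\label{lem:pass}
The pointer map $P_N$ has the following properties.
\begin{enumerate}
\item[\rm(i)] If $h\succ_r N(r)$, then $r$ passes $h$.
\item[\rm(ii)] If $r$ passes $h$, then $h$ is full in $N$ and $r'\succeq_h r$ for all $r'\in N(h)$.
\item[\rm(iii)] If $r$ passes $h$ and $P_N(r')=h$, then $r'\succ_h r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Resident $r$ strictly prefers $h$, and every hospital before it, to $N(r)$. By stability, none of these is available to her. (ii) This restates that $h$ is not available to $r$. (iii) By (ii), $h$ is full, so it strictly prefers $r'$ to some member of $N(h)$. That member is at least as good as $r$.
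\end{proof}

The next lemma enumerates the restrictions of these maps to a sample. We use two known facts. A stable marriage instance with complete strict lists and $t$ agents per side has at most $3.55^t+O(1)$ stable matchings \cite{PP}. They can be listed in polynomial time per matching \cite{Gus}.

\begin{lemma}\label{lem:list}
Given $S\subseteq R$, one can compute in time $2^{O(|S|+n/\tau)}\poly(n,|H|)$ a family $\mathcal P(S)$ of pointer maps on $S$ that contains $P_N|_S$ for every stable matching $N$ of $I^+$.
\end{lemma}
\begin{proof}
Fix $N$. We recover $P_N|_S$ by three guesses, and $\mathcal P(S)$ consists of the pointer maps obtained over all outcomes of the guesses.

For each $r\in S$ in turn, scan her refined list up to and including the first hospital undersubscribed in $N$, or to its end if there is none. The set $H'$ of scanned hospitals contains every hospital $P_N(r)$ with $r\in S$, and $|H'|\le n/\tau+|S|$. The scan is determined by one bit for each newly met hospital, telling whether it is full. So there are at most $2^{n/\tau+|S|}$ possibilities for $H'$.

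Next guess $S'=\{r\in S: P_N(r)\ne\varnothing\}$ and the numbers $q(h)=|\{r\in S: P_N(r)=h\}|$ for $h\in H'$. These numbers sum to $|S'|$, so there are at most $2^{|S|}\cdot 2^{|H'|+|S|}$ possibilities.

Form a stable marriage instance between $S'$ and $q(h)$ copies of each $h\in H'$. Use the refined lists, place the copies of a hospital consecutively in a fixed order, and append unacceptable partners at the end. Match the residents with $P_N(r)=h$ to the copies of $h$, giving earlier copies to earlier residents in the refined list of $h$. Suppose that $r$ prefers a copy of $h$ to her partner. Then either it is an earlier copy of $P_N(r)$, or $r$ passes $h$. In both cases the copy prefers its partner to $r$, in the second case by Lemma~\ref{lem:pass}(iii). Hence this matching is stable, and it is among the $2^{O(|S|)}$ stable matchings that we can list.
\end{proof}

The samples come from the following family. For a sequence of distinct residents, say that $S$ \emph{misses} the entries that precede the first member of $S$, and misses all entries if no member of $S$ occurs.

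\begin{lemma}\label{lem:sample}
If $48\le\tau\le n$, one can compute in polynomial time a family $\mathcal S$ of subsets of $R$, each of size at most $147n/\tau$, with the following property. For any $k$ sequences of distinct residents, some $S\in\mathcal S$ misses at most $k\tau/4$ entries in total.
\end{lemma}
\begin{proof}
Take a prime $q\in[n,2n]$ and regard the residents as distinct elements of $\mathbb F_q$. Fix a subset of $\mathbb F_q$ of size $\lceil 48q/\tau\rceil$, and let $S$ be the set of residents mapped into it by a uniformly random polynomial of degree at most $3$. The events $r\in S$ are $4$-wise independent, with a common probability $p\in[48/\tau,49/\tau]$.

Let $Y_t$ count the members of $S$ among the first $t$ entries of a sequence. We have $\E(Y_t-pt)^4\le pt+3(pt)^2$, and hence $\Pr[Y_t=0]\le\min\{1,4/(pt)^2\}$. The expected number of missed entries in this sequence is therefore
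\[
\sum_{t\ge1}\Pr[Y_t=0]\le\int_0^\infty\min\{1,4/(pt)^2\}\,dt=\frac4p\le\frac\tau{12}.
\]
By Markov's inequality, with probability at least $1/3$ we have both $|S|\le3pn$ and at most $k\tau/4$ missed entries. Let $\mathcal S$ consist of those of the at most $q^4$ possible sets that have size at most $3pn$.
\end{proof}

Now let $P$ be any pointer map on $S$. Let $F$ be the set of hospitals passed by some member of $S$. For $h\in F$, let $b(h)$ be the first resident in the refined list of $h$ who belongs to $S$ and passes $h$. An acceptable pair $(r,h)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $h\notin F$ or $r\succeq_h b(h)$, and
\item[(A2)] every $h'$ with $h'\succ_r h$ belongs to $F$ and satisfies $b(h')\succeq_{h'}r$.
\end{enumerate}
The hospitals in $F$ are supposed to be full, so we charge for their vacancies:
\[
\val(A)=f(A)-\frac1\tau\sum_{h\in F}\bigl(u^+(h)-|A(h)|\bigr).
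\]

\begin{algorithm}[ht]
\caption{\sc Inflate and Sample}
\begin{algorithmic}[1]
\REQUIRE An instance $I$ and a number $\alpha\in[1,n]$.
\ENSURE A stable matching of $I$.
\STATE If $\alpha<96$, let $\tau:=1$ and $\mathcal S:=\{R\}$. Otherwise let $\tau:=\lfloor\alpha/2\rfloor$ and take $\mathcal S$ from Lemma~\ref{lem:sample}.
\FOR{each $S\in\mathcal S$ and each $P\in\mathcal P(S)$}
\STATE Among the matchings of $I^+$ that use only admissible pairs, find $A$ maximizing $\val(A)$.\label{line:A}
\STATE Compute a stable matching $M$ of $I$ from $A$ as in Lemma~\ref{lem:ext}.\label{line:M}
\ENDFOR
\STATE Output a matching of largest score among those found in Line~\ref{line:M}.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:alg}
The algorithm runs in time $2^{O(n/\alpha)}\poly(n,|H|)$. In every iteration, $M$ is a stable matching of $I$ with $s(M)\ge\val(A)$.
\end{lemma}
\begin{proof}
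Every $S\in\mathcal S$ has size $O(n/\tau)=O(n/\alpha)$, so Lemmas~\ref{lem:list} and~\ref{lem:sample} bound the number of iterations. For Line~\ref{line:A}, split $h$ into $u^+(h)$ seats. Give the $i$th seat weight $f_h(i)-f_h(i-1)$, plus $1/\tau$ if $h\in F$. The weights are nonincreasing in $i$, so a maximum weight bipartite matching maximizes $\val$.

Let $R'$ be the set of residents matched in $A$. Put $u'(h)=|A(h)|$ for $h\in F$ and $u'(h)=u^+(h)$ otherwise. If $r\in R'$ and $h\succ_r A(r)$, then $h\in F$ by (A2), so $h$ is full for $u'$. Moreover, every $r'\in A(h)$ satisfies $r'\succeq_h b(h)\succeq_h r$ by (A1) and (A2). Hence $A$ is stable for $(R',u')$, and Lemma~\ref{lem:ext} applies. Since $|M(h)|\le u^+(h)$, it gives
\[
\sum_{h:\,|M(h)|<u(h)}\bigl(|A(h)|-|M(h)|\bigr)_+\le\sum_{h\in F}\bigl(u^+(h)-|A(h)|\bigr).
\]
A hospital that is full in $M$ scores $1\ge f_h(|A(h)|)$. Any other hospital scores at least
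\[
f_h(|M(h)|)\ge f_h(|A(h)|)-\tfrac1\tau\bigl(|A(h)|-|M(h)|\bigr)_+ .
\]
Summing over $h$ yields $s(M)\ge\val(A)$.
\end{proof}

\section{Strategy-proofness}\label{sec:sp}

As in \cite{GMMY}, a deterministic algorithm is \emph{strategy-proof} if no resident can obtain a hospital she strictly prefers by submitting a false list. The next theorem shows that no algorithm with a sublinear factor, ours included, has this property. Its proof is an averaging argument of the kind familiar from hat-guessing games and auctions \cite{Agg}.

\begin{theorem}\label{thm:sp}
For every $n\ge2$, every strategy-proof algorithm for HRT-MSLQ has approximation factor at least $(n+5)/9$ on instances with $n$ residents.
\end{theorem}
\begin{proof}
Let $b=\lfloor n/2\rfloor$ and $d=\lceil b^2/n\rceil$. Then $b-d=\lfloor b(n-b)/n\rfloor=\lfloor n/4\rfloor$. For $G\subseteq R$, let $I_G$ be the following instance, which has one hospital $e_r$ for every resident $r$.
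\begin{center}
\begin{tabular}{ll@{\hspace{18mm}}ll}
$r\in G$: & $x\ \ z\ \ e_r\ \cdots$ & $x$ $[n-b,n-b]$: & $(\,R\,)$\\
$r\notin G$: & $x\ \ y\ \cdots$ & $y$ $[n,n]$: & $\cdots$\\
 & & $z$ $[d,d]$: & $\cdots$\\
 & & $e_r$ $[1,1]$: & $r\ \cdots$
\end{tabular}
\end{center}
The hospitals' lists do not depend on $G$. In every stable matching $x$ is full, so exactly $b$ residents are not assigned to $x$; call them \emph{rejected}. Both possible lists of $r$ have $x$ as the unique first choice. By strategy-proofness, the algorithm therefore rejects $r\notin G$ on $I_G$ if and only if it rejects her on $I_{G\cup\{r\}}$.

Let $X(G)$ be the number of rejected members of $G$ on $I_G$, and let $X_k$ be its average over sets of size $k$. Counting the pairs $(G,r)$ with $|G|=k$ and $r\notin G$ rejected gives
\[
\binom nk(b-X_k)=\binom n{k+1}X_{k+1}.
\]
As $X_0=0$, induction yields $X_k=kb/n$. So some $G$ of size $b$ has $X(G)\le d$.

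In the output for this $I_G$, stability places the rejected residents outside $G$ at $y$ and those in $G$ at $z$. Its score is
\[
1+\frac{X(G)}d+\frac{b-X(G)}n\le2+\frac{b-d}n\le\frac94 .
\]
On the other hand, assign $R\setminus G$ to $x$, the $d$ members of $G$ that $z$ likes best to $z$, and every other $r\in G$ to $e_r$. This matching is stable and has score $2+\lfloor n/4\rfloor\ge(n+5)/4$.
\end{proof}

\section{Approximation Factor of {\sc Inflate and Sample}}\label{sec:apx}

We first bound the cost of inflation.

\begin{lemma}\label{lem:inflate}
The instance $I^+$ has a stable matching $N$ with $f(N)\ge\opt(I)/\tau$.
\end{lemma}
\begin{proof}
Let $X$ be an optimal stable matching of $I$. Apply Lemma~\ref{lem:ext} to the instance $I^+$ with $A=X$, $R'=R$, and $u'=u$, and call the result $N$. A hospital that is full in $N$ has $|N(h)|\ge|X(h)|$. Hence
\[
\sum_h\bigl(|X(h)|-|N(h)|\bigr)_+\le\sum_h\bigl(|N(h)|-u(h)\bigr)_+ .
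\]
Each $s_h$ is nondecreasing with slope at most $1$, so
\[
s(X)\le\sum_h\Bigl[s_h(|N(h)|)+\bigl(|N(h)|-u(h)\bigr)_+\Bigr].
\]
It suffices to bound the term of $h$ by $\tau f_h(x)$, where $x=|N(h)|$. If $x\le u(h)$, the term is $s_h(x)$. This is at most $\tau f_h(x)$, trivially when $\ell(h)=0$, and otherwise because $\max\{\ell(h),\tau\}\le\tau\ell(h)$. If $x>u(h)$, then $\ell(h)\le u(h)<x\le\tau$, and the term is $1+x-u(h)\le x\le\tau f_h(x)$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $\alpha\in[1,n]$, {\sc Inflate and Sample} finds a stable matching of score at least $\opt(I)/\alpha$ in time $2^{O(n/\alpha)}\poly(n,|H|)$. In particular, for every $\epsilon>0$, HRT-MSLQ is approximable within $\max\{1,\epsilon n/\log n\}$ in polynomial time.
\end{theorem}
\begin{proof}
The running time is given by Lemma~\ref{lem:alg}. Take $N$ from Lemma~\ref{lem:inflate}, and let $k$ be the number of hospitals full in $N$. Each contributes $1$ to $f(N)$, so $k\le f(N)$. For each of these hospitals $h$, list the residents who pass $h$ under $P_N$, in the order of the refined list of $h$. Choose $S\in\mathcal S$ missing the fewest entries of these $k$ sequences, and let $Z$ be the set of residents missed in at least one of them. If $\tau=1$, then $S=R$ and $Z=\emptyset$. Otherwise $|Z|\le k\tau/4$ by Lemma~\ref{lem:sample}.

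By Lemma~\ref{lem:list}, some iteration uses $S$ and $P=P_N|_S$. Let $A^*$ be obtained from $N$ by unassigning the residents in $Z$. We check that every pair $(r,h)$ of $A^*$ is admissible in this iteration.

If $h\in F$, then $b(h)$ passes $h$, so $r\succeq_h b(h)$ by Lemma~\ref{lem:pass}(ii). This is (A1). If $h'\succ_r h$, then $r$ passes $h'$ by Lemma~\ref{lem:pass}(i), so $h'$ is full and $r$ occurs in its sequence. Since $r\notin Z$, a member of $S$ occurs there no later than $r$. Thus $h'\in F$ and $b(h')\succeq_{h'}r$, which is (A2).

All hospitals in $F$ are full in $N$, so $\val(N)=f(N)$. Unassigning one resident lowers $\val$ by at most $2/\tau$. By Lemma~\ref{lem:alg}, the output has score at least
\[
\val(A^*)\ge f(N)-2|Z|/\tau .
\]
For $\tau=1$, this is at least $\opt(I)$. Otherwise it is at least $f(N)-k/2\ge f(N)/2\ge\opt(I)/(2\tau)\ge\opt(I)/\alpha$.
\end{proof}

\section{Hardness Results}\label{sec:hard}

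As in the reductions of \cite{GMMY}, some residents $r$ receive a private hospital $e_r$ that ranks $r$ first. We call it her \emph{exit}. No stable matching gives $r$ anything worse than her exit.

\subsection{General Model}

\begin{theorem}\label{thm:general}
Let $\epsilon>0$. HRT-MSLQ has no polynomial-time algorithm with approximation factor
\begin{enumerate}
\item[\rm(i)] $n^{1-\epsilon}$, unless {\rm P $=$ NP};
\item[\rm(ii)] $n/(\log n)^{1+\epsilon}$, unless the weak ETH fails.
\end{enumerate}
Both statements hold even if hospitals have strict lists and every tie has length two.
\end{theorem}

The proof uses an instance with few hospitals other than exits, but with arbitrarily many residents.

\begin{lemma}\label{lem:sat}
Given a 3-CNF formula $\Phi$ with $m$ clauses and integers $1\le g<m$ and $p\ge1$, one can construct in time $\poly(m,p)$ an instance $I$ with $mp\le n\le31mp$ such that
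\begin{enumerate}
\item[\rm(a)] if $\Phi$ is satisfiable, then $\opt(I)\ge gp$;
\item[\rm(b)] if every assignment falsifies at least $g$ clauses, then $\opt(I)\le7m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that each clause has between one and three literals on distinct variables and that every variable occurs. A \emph{term} is a clause together with an assignment to its variables that satisfies it. Each clause has at most seven terms. Let $d_\xi$ be the number of terms involving the variable $\xi$, and put $c_\xi=(d_\xi+1)p$.

Create $p$ residents for each term and $c_\xi$ \emph{selector} residents for each variable $\xi$. There are at most $3m$ variables and $\sum_\xi d_\xi\le21m$, so $mp\le n\le31mp$. The hospitals are $\xi^0$ and $\xi^1$ for each variable, a hospital $z$, and an exit for each term resident. In the following lists, $r$ belongs to a term setting $\xi_i=b_i$ for $i=1,2,3$; shorter clauses are treated alike.
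\begin{center}
\begin{tabular}{ll@{\hspace{10mm}}ll}
selector of $\xi$: & $(\xi^0\ \ \xi^1)\ \cdots$ & $\xi^b$ $[c_\xi,c_\xi]$: & selectors of $\xi$ in any order\ $\cdots$\\
$r$: & $\xi_1^{b_1}\ \xi_2^{b_2}\ \xi_3^{b_3}\ z\ e_r\ \cdots$ & $z$ $[(m-g)p,(m-g)p]$: & $\cdots$\\
 & & $e_r$ $[1,1]$: & $r\ \cdots$
\end{tabular}
\end{center}

(a) Let $\sigma$ satisfy $\Phi$. Fill each $\xi^{\sigma(\xi)}$ with the selectors of $\xi$. Exactly $m$ terms agree with $\sigma$. Of their $mp$ residents, assign the $(m-g)p$ that $z$ likes best to $z$ and the other $gp$ to their exits. This matching is stable once the unassigned residents are deleted. By Lemma~\ref{lem:ext}, some stable matching of $I$ fills at least $gp$ exits.

(b) In a stable matching, no resident is assigned to the ``$\cdots$'' part of her list, since she would block with $\xi^0$ or with her exit. Hence $\xi^0$ and $\xi^1$ together hold at most $c_\xi+d_\xi p<2c_\xi$ residents, and at most one of them is full. Choose an assignment $\sigma$ with $\sigma(\xi)=b$ whenever $\xi^b$ is full.

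If a term resident is at $z$ or at her exit, then all hospitals before $z$ in her list are full, so her term agrees with $\sigma$. At most $m-g$ terms agree with $\sigma$, so there are at most $(m-g)p$ such residents. If one of them were at her exit, then $z$ would be undersubscribed and she would block with it. Thus all exits are empty, and the score is at most $6m+1\le7m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Run an algorithm with factor $\alpha(n)$ on the instance of Lemma~\ref{lem:sat}. It distinguishes case (a) from case (b) if $gp/\alpha(n)>7m$. Since $p\ge n/(31m)$, it is enough that
\begin{equation}\label{eq:dist}
\frac{n}{\alpha(n)}>\frac{217m^2}{g}.
\end{equation}
For (i), take $g=1$ and an integer $p>(217m^2)^{1/\epsilon}$ of polynomial size. Then \eqref{eq:dist} holds, and 3SAT is decided in polynomial time.

For (ii), we use Dinur's nearly linear PCP theorem \cite{Din}. For some constant $\gamma\in(0,\frac12)$, it maps a 3-CNF formula with $m_0$ clauses, in polynomial time, to one with $m_0\le m\le m_0(\log m_0)^{O(1)}$ clauses. Satisfiable formulas stay satisfiable, and otherwise every assignment falsifies at least $\gamma m$ clauses. Take $g=\lceil\gamma m\rceil$ and $\log_2p=\lceil m^{1/(1+\epsilon/2)}\rceil$. Then $n/\alpha(n)\ge(\log p)^{1+\epsilon}=\omega(m)$, so \eqref{eq:dist} holds for large $m$. The total time is $2^{O(m^{1/(1+\epsilon/2)})}$, which is $O(2^{m_0^{1-\epsilon'}})$ for some $\epsilon'>0$.
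\end{proof}

Taking $\log_2 p=\lceil\delta m\rceil$ instead shows that any polynomial-time factor $o(n/\log n)$ would solve this gap version of 3SAT in time $2^{O(\delta m)}$ for every $\delta>0$.

\subsection{Uniform and Marriage Models}

\begin{theorem}\label{thm:ugc}
Assume UGC. Fix $\epsilon>0$ and integers $1\le\ell\le u$, and let $\theta=u/\ell$. It is NP-hard to approximate
\begin{enumerate}
\item[\rm(i)] the uniform model with quotas $[\ell,u]$, $\ell<u$, within $\frac{\theta^2+\theta-1}{2\theta-1}-\epsilon$;
\item[\rm(ii)] the marriage model within $\frac32-\epsilon$;
\item[\rm(iii)] the uniform model with quotas $[\ell,u]$ and incomplete lists within $\frac\theta2+1-\epsilon$.
\end{enumerate}
The case $\ell=u=1$ of {\rm(iii)} states that MAX-SMTI is NP-hard to approximate within $\frac32-\epsilon$.
\end{theorem}

All three parts come from one gap problem without lower quotas. An \emph{exit instance} has a set $C$ of \emph{core} hospitals of upper quota $u$, and $n=u|C|$ residents. The list of each resident consists of some core hospitals followed by her exit, which finds only her acceptable.

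\begin{lemma}\label{lem:gap}
Assume UGC. Fix integers $0\le c<u$ and $\epsilon\in(0,1)$, and let $\beta=\frac{u-c}{2u-c}$. It is NP-hard to distinguish the following two cases for exit instances.
\begin{description}
\item[\rm Yes:] Some stable matching gives every core hospital at least $c$ residents and assigns at least $(\beta-\epsilon)n$ residents to exits.
\item[\rm No:] Every stable matching assigns at most $\epsilon n$ residents to exits.
\end{description}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ugc}]
Apply Lemma~\ref{lem:gap} with a sufficiently small $\epsilon'$ in place of $\epsilon$. Completing the lists by appending the missing agents does not change the set of stable matchings, because no resident falls below her exit.

(i) Take $c=\ell$, give all hospitals quotas $[\ell,u]$, and complete the lists. An occupied exit scores $1/\ell$. The optimum is at least $|C|(1+(\beta-\epsilon')\theta)$ in the Yes case and at most $|C|(1+\epsilon'\theta)$ in the No case. Finally,
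\[
1+\beta\theta=1+\frac{\theta(\theta-1)}{2\theta-1}=\frac{\theta^2+\theta-1}{2\theta-1}.
\]

(ii) Take $u=1$ and $c=0$, so that $\beta=\frac12$. Give the core hospitals quotas $[0,1]$ and the exits quotas $[1,1]$, and complete the lists. The score is $|C|$ plus the number of occupied exits.

(iii) Take $c=0$ and give all hospitals quotas $[\ell,u]$. For each core hospital, add $\ell$ dummy residents who accept only this hospital and whom it ranks last. Deleting the dummies from a stable matching leaves a stable matching of the exit instance. Conversely, a stable matching of the exit instance extends to a stable matching by placing dummies in vacant seats. Every core hospital now scores $1$, so the two bounds in (i) hold with $\beta=\frac12$. For $\ell=u=1$, the score is the size of the matching.
\end{proof}

The rest of this section proves Lemma~\ref{lem:gap}.

\head{Tools.}
A Unique Games instance is a bipartite multigraph $(V,W;E)$ with a permutation $\pi_e$ of $[L]$ for each edge $e$. A labeling $\lambda\colon V\cup W\to[L]$ satisfies $e=(v,w)$ if $\pi_e(\lambda(v))=\lambda(w)$. The \emph{value} is the largest fraction of edges satisfied by a labeling. UGC \cite{Khot} states that for every $\eta>0$ there is $L$ such that distinguishing value at least $1-\eta$ from value at most $\eta$ is NP-hard. As is standard, we take the graph to be biregular (cf.\ \cite{KR}).

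A \emph{$t$-walk} is a walk with $2t$ edges starting in $V$. Composing the permutations along it, inverted on steps from $W$ to $V$, gives its permutation $\pi$. If it leads from $v$ to $v'$ and $\lambda$ satisfies all its edges, then $\pi(\lambda(v))=\lambda(v')$. Let $\sP$ be the transition matrix on $V$ of a random $1$-walk. By biregularity, $\sP$ is symmetric, stochastic, and positive semidefinite.

All inner products and means refer to uniform measures. For $\psi\colon\Omega^L\to[0,1]$, the low-degree influence $\Inf_i^{\le k}(\psi)$ is the sum of the squared Fourier coefficients of degree at most $k$ that involve coordinate $i$. It is convex in $\psi$ and at most $1$, and $\sum_i\Inf_i^{\le k}(\psi)\le k$.

\begin{theorem}[Dinur, Mossel, and Regev {\cite[Theorem 3.1]{DMR}}]\label{thm:dmr}
Let $\sK$ be a symmetric, irreducible, aperiodic stochastic matrix on a finite set $\Omega$, and let $\mu\in(0,1)$. There are $\kappa,\delta>0$ and $k\in\mathbb N$ such that the following holds for all $L$. If $\chi,\psi\colon\Omega^L\to[0,1]$ have means at least $\mu$ and $\Inf_i^{\le k}(\psi)<\delta$ for all $i$, then $\langle\chi,\sK^{\otimes L}\psi\rangle\ge\kappa$.
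\end{theorem}
To obtain this form, scale both functions down to mean $\mu$ and let $\kappa$ be half of the positive Gaussian lower bound in \cite{DMR}.

\head{Construction.}
Let $\Omega$ be the disjoint union of $\Omega_0=[Q]\times[u]$, $\Omega_1=[Q]\times[u-c]$, and $\{*\}$, with $Q$ so large that $|\Omega_1|/|\Omega|\ge\beta-\epsilon/2$. Two symbols are \emph{compatible} unless one lies in $\Omega_0$ and the other in $\Omega_1$. Two words are compatible if they are compatible in every coordinate. Let $\sK$ have entry $1/|\Omega|$ for distinct compatible symbols and $0$ for incompatible ones, with the remaining mass on the diagonal. It is symmetric, irreducible because of $*$, and aperiodic because its diagonal is positive.

Let $\mu=\epsilon^2/4$ and take $\kappa,\delta,k$ from Theorem~\ref{thm:dmr}. Fix an integer $D>1/\kappa$, and set
\[
T=\lceil4/\epsilon^2\rceil,\qquad t_j=(DT^2)^{2j}\quad(j\in[T]),\qquad 0<\eta<\min\Bigl\{\frac{\epsilon}{4TDt_T},\frac{\mu\delta^2}{4k}\Bigr\}.
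\]
Start from a Unique Games instance for this $\eta$, and number the edges at each vertex. A \emph{seed} $\omega$ consists of $D$ sequences of $2t_j$ edge numbers for every $j\in[T]$. For each $v\in V$, it specifies $D$ $t_j$-walks from $v$, which we call the walks of $(v,\omega)$ at \emph{scale} $j$. For a uniform seed, these are independent random walks. The set $\Sigma$ of seeds has polynomial size.

The core is $C=V\times\Omega^L\times\Sigma$, and each core hospital is the \emph{home} of $u$ residents. The \emph{cloud} of $v$ consists of the core hospitals with first component $v$ and the residents with these homes. Write $(y\circ\pi)_i=y_{\pi(i)}$. A resident with home $(v,x,\omega)$ is \emph{linked}
\begin{itemize}
\item at scale $0$ to $(v,y,\omega)$, if $y=x$ or $y$ arises from $x$ by changing one coordinate from a symbol of $\Omega_0$ to a symbol of $\Omega_1$;
\item at scale $j\in[T]$ to $(v',y,\omega')$ for every seed $\omega'$, if some walk of $(v,\omega)$ at scale $j$ ends at $v'$ and its permutation $\pi$ makes $y\circ\pi$ compatible with $x$.
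\end{itemize}
The \emph{rank} of a linked pair is the least scale at which it is linked. Residents and core hospitals list the agents linked to them in order of increasing rank, with equal ranks tied. Finally, each resident appends her exit. This exit instance can be built in polynomial time.

\begin{lemma}\label{lem:yes}
If the value is at least $1-\eta$, then the Yes case holds.
\end{lemma}
\begin{proof}
Let $\lambda$ satisfy at least a $1-\eta$ fraction of the edges. Call $(v,\omega)$ \emph{consistent} if $\lambda$ satisfies every edge of all its walks. Each edge of a random walk from a uniform vertex is uniform. So at least a $1-2TDt_T\eta\ge1-\epsilon/2$ fraction of the pairs are consistent.

The \emph{type} of the hospital $(v,x,\omega)$ is $x_{\lambda(v)}$. Assign the residents with this home as follows.
\begin{itemize}
\item If the type is $*$, all of them stay at home.
\item If the type is $(q,a)\in\Omega_0$, then $c$ of them stay at home. For each $(q,b)\in\Omega_1$ with the same $q$, one goes to the hospital obtained by changing $x_{\lambda(v)}$ to $(q,b)$.
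\item If the type is in $\Omega_1$, they go to their exits when $(v,\omega)$ is consistent, and are deleted otherwise.
\end{itemize}
A hospital of type $(q,b)\in\Omega_1$ receives one resident for each $a\in[u]$. Thus all hospitals with type in $\Omega_1\cup\{*\}$ are full, the other core hospitals hold $c$ residents, and every pair used in the core has rank $0$. At least $(\beta-\epsilon/2)(1-\epsilon/2)n\ge(\beta-\epsilon)n$ residents are at exits.

Among the remaining residents, only one at her exit could block. Let $(v,x,\omega)$ be her home, so that $x_{\lambda(v)}\in\Omega_1$. The hospitals linked to her at scale $0$ have the same type as her home. If $(v',y,\omega')$ is linked to her at a positive scale, consistency shows that its type $y_{\lambda(v')}=y_{\pi(\lambda(v))}$ is compatible with $x_{\lambda(v)}$. So every hospital linked to her has type in $\Omega_1\cup\{*\}$ and is full of residents of rank $0$. Hence the matching is stable for the remaining residents. Lemma~\ref{lem:ext} with $u'=u$ gives the required stable matching of the whole instance.
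\end{proof}

\begin{lemma}\label{lem:no}
If the value is at most $\eta$, then the No case holds.
\end{lemma}
\begin{proof}
Suppose that a stable matching $M$ assigns more than $\epsilon n$ residents to exits. The \emph{level} of a resident $r$ is the rank of $(r,M(r))$, or $\infty$ if she is at her exit. Choose $j\in[T]$ such that at most $n/T$ residents have level exactly $j$. Call a resident \emph{near} if her level is at most $j$, and \emph{far} otherwise. Call a core hospital \emph{open} if it holds fewer than $u$ near residents. An open hospital is undersubscribed or holds a far resident. Hence stability implies that
\begin{equation}\label{eq:indep}
\text{no far resident is linked at scale $j$ to an open hospital.}
\end{equation}

Every cloud has $n/|V|$ residents and $n/|V|$ seats. Let $a(v)$ be the fraction of far residents in the cloud of $v$, and let $z(v)$ be the fraction of its seats not taken by near residents. All near residents are assigned to the core, so $\E z=\E a\ge\epsilon$. Put $g=\sP^{t_j}z$, which takes values in $[0,1]$.

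\smallskip\noindent\emph{Step 1: for many $v$, both $a(v)$ and $g(v)$ are large.}
For a near resident $r$, let $v_r$ and $v'_r$ index the clouds of her home and of $M(r)$. Counting near residents by their homes and by their seats gives
\begin{equation}\label{eq:flow}
\langle g,z\rangle-\langle g,a\rangle=\langle g,1-a\rangle-\langle g,1-z\rangle=\frac1n\sum_{r\text{ near}}\bigl(g(v_r)-g(v'_r)\bigr).
\end{equation}
Residents of level $0$ contribute nothing to the right-hand side, and those of level $j$ contribute at most $1/T$ in total.

Let $1\le i<j$. For a resident of level $i$, the vertex $v'_r$ is the end of one of her $D$ walks at scale $i$. So these residents contribute at most $D\cdot\E|g(v)-g(v')|$ in total, where $v'$ is the end of a random $t_i$-walk from a uniform $v$. The eigenvalues of $\sP$ lie in $[0,1]$ and $\langle z,z\rangle\le1$, so
\[
\E\bigl(g(v)-g(v')\bigr)^2=2\bigl\langle z,(\sP^{2t_j}-\sP^{2t_j+t_i})z\bigr\rangle\le2\max_{0\le\rho\le1}\rho^{2t_j}\,t_i(1-\rho)\le\frac{t_i}{t_j}\le\frac1{(DT^2)^2}.
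\]
By the Cauchy--Schwarz inequality, level $i$ contributes at most $1/T^2$. Thus \eqref{eq:flow} is at most $2/T$.

Since $\sP$ is positive semidefinite and fixes the constants, $\langle g,z\rangle\ge(\E z)^2\ge\epsilon^2$. Therefore $\langle g,a\rangle\ge\epsilon^2-2/T\ge2\mu$. It follows that at least a $\mu$ fraction of the vertices $v$ satisfy $a(v)g(v)\ge\mu$. Call them \emph{good}; they have $a(v)\ge\mu$ and $g(v)\ge\mu$.

\smallskip\noindent\emph{Step 2: every good vertex has an influential coordinate.}
Let $o_v(y)=1$ if $(v,y,\omega)$ is open for some $\omega$, and $o_v(y)=0$ otherwise. Then $\E o_v\ge z(v)$. For a permutation $\pi$, define $o_v^\pi$ by $o_v^\pi(y\circ\pi)=o_v(y)$. Let $\psi_v$ be the average of $o_{v'}^\pi$ over the $t_j$-walks from $v$, where $v'$ and $\pi$ are the end and the permutation of the walk. Let $\chi_v(x)$ be the fraction of far residents among those with a home of the form $(v,x,\cdot)$. Then $\E\psi_v\ge g(v)$ and $\E\chi_v=a(v)$.

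Fix $x$ and put $p=(\sK^{\otimes L}\psi_v)(x)$. The matrix $\sK^{\otimes L}$ moves $x$ only to compatible words. So with probability at least $p$ over a random $t_j$-walk from $v$, the function $o_{v'}^\pi$ equals $1$ on some word compatible with $x$. If this happens for one of the $D$ walks of $(v,\omega)$ at scale $j$, then by \eqref{eq:indep} no resident with home $(v,x,\omega)$ is far. Hence $\chi_v(x)\le(1-p)^D$. As $p(1-p)^D\le1/D$, averaging over $x$ gives
\[
\langle\chi_v,\sK^{\otimes L}\psi_v\rangle\le1/D<\kappa .
\]
By Theorem~\ref{thm:dmr}, every good $v$ has a coordinate $\lambda(v)$ with $\Inf^{\le k}_{\lambda(v)}(\psi_v)\ge\delta$. Label the other vertices of $V$ arbitrarily.

\smallskip\noindent\emph{Step 3: decoding.}
Let $\Lambda(v')=\{i:\Inf_i^{\le k}(o_{v'})\ge\delta/2\}$, a set of at most $2k/\delta$ labels. For good $v$, convexity shows that the average of $\Inf^{\le k}_{\pi(\lambda(v))}(o_{v'})$ over the $t_j$-walks from $v$ is at least $\delta$. So $\pi(\lambda(v))\in\Lambda(v')$ for at least a $\delta/2$ fraction of these walks.

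Label each $w\in W$ as follows. Take a random walk with $2t_j-1$ edges from $w$ to some $v'\in V$. Choose a uniform label in $\Lambda(v')$, or any label if this set is empty, and carry it back to $w$ through the permutations of the walk. A uniform edge $(v,w)$ followed by the walk of $w$ is a random $t_j$-walk from a uniform vertex. The edge is satisfied exactly when the chosen label is $\pi(\lambda(v))$. The expected fraction of satisfied edges is therefore at least
\[
\mu\cdot\frac\delta2\cdot\frac\delta{2k}>\eta ,
\]
a contradiction.
\end{proof}

Lemmas~\ref{lem:yes} and~\ref{lem:no} prove Lemma~\ref{lem:gap}.

\section{Concluding Remarks}

For polynomial-time algorithms, the best approximation factor of HRT-MSLQ is $n/(\log n)^{1+o(1)}$ in the general model under the weak ETH. In the uniform and marriage models it is that of {\sc Double Proposal}, under UGC and P $\neq$ NP. For strategy-proof algorithms in the general model, it is $\Theta(n)$ unconditionally.

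Three questions remain open. We have not determined the factor $(\log n)^{o(1)}$; in particular, we do not know whether a $2^{o(m)}$-time algorithm for 3SAT would yield factor $o(n/\log n)$. For strategy-proof algorithms in the general model, we only place the leading constant between $\frac19$ and $\frac13$. Finally, our bound for the uniform model is computational, and it does not exclude a better strategy-proof algorithm with superpolynomial running time.

\end{document}
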